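\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\R{\mathbb{R}}\def\HH{\mathbb{H}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}\def\PP{\mathbb{P}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}\def\Var{\operatorname{Var}}

\title{\bf Ergodicity criteria for one-dimensional stable jump diffusions with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the $L^2$-exponential ergodicity of $\d Y_t=b(Y_t)\d t+\sigma(Y_{t-})\d X_t$, where $X$ is symmetric $\alpha$-stable and $\alpha\in(0,2)$. No sign, growth or monotonicity assumption is made on the drift. The condition is computed from the invariant density, and it determines the worst-case autocorrelation time up to a factor depending only on $\alpha$. For $\alpha=1$ we also characterize strong ergodicity, and both criteria are closed formulas in $b$ and $\sigma$.
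\end{abstract}

\section{Introduction and main results}

Fix $\alpha\in(0,2)$. Let $X$ be the symmetric stable process on $\R$ with generator $\Delta^{\alpha/2}$ and L\'evy density $C_\alpha|z|^{-1-\alpha}$. We study the equation
\begin{equation}\label{SDE}
\d Y_t=b(Y_t)\,\d t+\sigma(Y_{t-})\,\d X_t .
\end{equation}
Our standing assumption is purely local: $\sigma$ is continuous and strictly positive, and $v:=b\sigma^{-\alpha}\in C^\infty(\R)$. Let $Y^0$ solve $\d Y^0_t=v(Y^0_t)\d t+\d X_t$ up to explosion. Its time change $Y$ by the inverse of $\int_0^\cdot\sigma(Y^0_s)^{-\alpha}\d s$ is the weak solution of \eqref{SDE}. We write $P_t$ for the semigroup of $Y$ and $L=\sigma^\alpha\Delta^{\alpha/2}+b\,\d/\d x$ for its generator.

We call $Y$ {\it recurrent} if, from every starting point, it a.s.\ spends an infinite time in every nonempty open set. We call it {\it ergodic} if there is a probability measure $\mu$ with $\|P_t(x,\cdot)-\mu\|_{\rm Var}\to0$ for all $x$. It is then {\bf exponentially ergodic} if, for some $C,\varepsilon>0$,
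$$\|P_tf-\mu(f)\|_{L^2(\mu)}\leqslant C\e^{-\varepsilon t}\|f\|_{L^2(\mu)},\qquad f\in L^2(\mu),\ t\geqslant0,$$
and {\bf strongly ergodic} if $\sup_x\|P_t(x,\cdot)-\mu\|_{\rm Var}\leqslant C\e^{-\varepsilon t}$.

For one-dimensional diffusions these properties have explicit criteria, whatever the drift \cite[Table 5.1]{Chen}. For \eqref{SDE} with $b=0$ and $\alpha\in(1,2)$, Chen and Wang \cite{CW} gave sufficient conditions, and T.~Wang \cite{W} found the exact ones:
\begin{equation}\label{wang}
\sup_{r>0}r^{\alpha-1}\mu(|x|>r)<\infty\qquad\text{and}\qquad\int|x|^{\alpha-1}\mu(\d x)<\infty,
\end{equation}
for exponential and strong ergodicity respectively. See \cite{W2,HW} for further reversible results. These works use reversibility and known Green functions, and a drift destroys both: $L$ is symmetric only if $b\equiv0$ \cite{HW}. For $b\ne0$ the results we know of are sufficient conditions, obtained from Lyapunov functions or couplings; see \cite{JW,San,HMW}.

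We first introduce the function that replaces the scale function of a diffusion. A recurrent $Y$ has an invariant measure $\mu(\d x)=m(x)\d x$, and $w:=\sigma^\alpha m$ is smooth and positive (Lemma \ref{basic}). For $z$ in the upper half-plane $\HH$ put
\begin{equation}\label{F}
F(z):=c_0+\frac{C_\alpha}{\alpha}\int_\R\left(\frac{t-\bar z}{|t-z|^{1+\alpha}}-\frac{t}{|t-i|^{1+\alpha}}\right)w(t)\,\d t,\qquad n(z):=\Im\frac{-1}{F(z)}>0,
\end{equation}
where $c_0\in\R$ is fixed by $\lim_{y\downarrow0}\Re F(iy)=b(0)m(0)$.

Choose $x_0\in\R$ and $\ell>0$, and let $\Phi(t):=x_0-\ell\cot(\pi t)$. Let $\mathscr D$ be the family of intervals
$$A=\Phi\big((j2^{-k},(j+1)2^{-k})\big),\quad k\geqslant0,\ 0\leqslant j<2^k,$$
and give $A$ the weight $\rho(A):=n\big(\Phi(2^{-k}(j+i))\big)$.

Let $\mathscr C:=\{\sigma^\alpha g:g\in C_c^\infty(\R)\}$ and $\mathscr C_0:=\{f\in\mathscr C:\mu(f)=0\}$. The {\it autocorrelation time} of an ergodic $Y$ is
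$$\tau:=\sup\left\{\int_0^\infty\mu(fP_tf)\,\d t:\ f\in\mathscr C_0,\ \mu(f^2)=1\right\}.$$
Thus $2\tau$ is the worst asymptotic variance of a time average. In the reversible case $1/\tau$ is the spectral gap. Our main result is the following.

\begin{theorem}[Exponential ergodicity]\label{exp}
Let $\alpha\in(0,2)$ and let $Y$ be ergodic. Then $Y$ is exponentially ergodic if and only if
$$\delta:=\sup_{J\in\mathscr D}\frac1{\mu(J)}\sum_{A\in\mathscr D,\,A\subset J}\rho(A)\mu(A)^2<\infty .$$
If $x_0\pm\ell$ are the first and third quartiles of $\mu$, then
$$c_\alpha^{-1}\delta\leqslant\tau\leqslant c_\alpha\delta,$$
where $c_\alpha$ depends only on $\alpha$.
\end{theorem}

The Cauchy case $\alpha=1$ is excluded in \cite{W} even for $b=0$. In this case $m$ and $F$ can be computed. Put $\theta:=\arg(b+i\sigma)\in(0,\pi)$ and
\begin{equation}\label{E}
E(z):=\exp\left\{\frac1\pi\int_\R\left(\frac1{t-z}-\frac t{1+t^2}\right)\theta(t)\,\d t\right\}.
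\end{equation}
Since $\theta$ is smooth, $E$ extends smoothly and without zeros to $\HH\cup\R$.

\begin{theorem}[Recurrence and invariant measure]\label{cauchy}
Let $\alpha=1$. Then $Y$ is recurrent if and only if
\begin{equation}\label{rec}
\int_1^\infty\Im\frac{-1}{E(iy)}\,\frac{\d y}y=\infty .
\end{equation}
In that case $F=cE$ and $m=c|E|/\sqrt{b^2+\sigma^2}$ for a constant $c>0$, and $Y$ is ergodic if and only if $m$ is integrable.
\end{theorem}

\begin{theorem}[Strong ergodicity]\label{strong}
Let $\alpha=1$ and let $Y$ be ergodic. Then $Y$ is strongly ergodic if and only if $\sup_{x\in\R}I(x)<\infty$, where
$$I(x):=\int_0^x\left[\frac{\sigma(t)}{\pi m(t)}\left(\mathrm{p.v.}\!\int_\R\frac{m(r)}{r-t}\,\d r+\frac t{1+t^2}\right)-b(t)\right]\frac{\d t}{b(t)^2+\sigma(t)^2}.$$
\end{theorem}

\begin{remark}\rm
(1) If $b=0$ and $\alpha>1$, then $w$ is constant and $n(x+iy)=cy^{\alpha-1}$. The weights of bounded intervals decay geometrically, so only the half-lines in $\mathscr D$ matter, and $\delta<\infty$ becomes the first condition in \eqref{wang}.

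(2) For $\alpha=1$, $Y^0$ is the boundary trace of an obliquely reflected Brownian motion. Theorem \ref{cauchy} is essentially a transcription to $Y$ of the hitting test of Burdzy and Marshall \cite{BM} and of the stationary density in \cite{HLS,BCMR}. We include a direct proof. The new results are Theorems \ref{exp} and \ref{strong}.

(3) For $\alpha\ne1$ we have no closed formula for $m$, and we do not obtain a criterion for strong ergodicity. Exponential ergodicity is meant in the $L^2$ sense, as in \cite{W}, with a prefactor $C$ because $Y$ is not reversible.
\end{remark}

For regular tails, Theorem \ref{exp} takes the form \eqref{wang}, with $r^{\alpha-1}$ replaced by
$$\varphi(r):=\int_1^rn(iy)\,\frac{\d y}y .$$

\begin{corollary}\label{muck}
Let $\alpha\in(0,2)$ and let $Y$ be ergodic. The condition
\begin{equation}\label{M}
\sup_{r>1}\varphi(r)\,\mu(|x|>r)<\infty
\end{equation}
is necessary for exponential ergodicity. It is sufficient if $|x|m(x)\leqslant C\mu(\{t:|t|>|x|/2\})$ for large $|x|$, in particular if $m$ is monotone near $\pm\infty$. If $\sigma\equiv1$, then $\varphi(r)\sim r^\alpha/C_\alpha$ for every drift.
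\end{corollary}

The proof is in Section \ref{cor}. So for additive noise and monotone tails, the exact threshold is $m(x)=O(|x|^{-1-\alpha})$. This bound is assumed in \cite{HMW} for convergence in total variation, and is suggested there to be optimal.

For polynomial coefficients and Cauchy noise the classification is complete. The density below was known for particular potentials \cite{DS}.

\begin{corollary}\label{poly}
Let $\alpha=1$, let $b$ and $\sigma>0$ be polynomials, and let $d=\deg(b+i\sigma)$. Then $Y$ is recurrent if and only if either $\deg\sigma=d$, or $d$ is odd and $b$ has a negative leading coefficient. In that case:

(1) $m(x)=c\prod_{j=1}^k|x-z_j|^{-2}$, where $z_1,\dots,z_k$ are the zeros of $b+i\sigma$ in $\HH$, with multiplicity;

(2) $Y$ is ergodic if and only if $d\geqslant1$, and it is then exponentially ergodic;

(3) $Y$ is strongly ergodic if and only if $d\geqslant2$.
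\end{corollary}

\begin{proof}
The rational function $(b+i\sigma)/\prod_j(z-z_j)(z-\bar z_j)$ has no zero or pole in $\HH\cup\R$. Its argument is bounded and harmonic with boundary values $\theta$, so the function is a positive multiple of $E$. Hence $E(z)\sim\gamma z^{d-2k}$, where $\gamma$ is a positive multiple of the leading coefficient of $b+i\sigma$. As $E(\HH)\subset\HH$, there are three cases.

If $d-2k=1$, then $\gamma>0$ and \eqref{rec} fails. If $d=2k$, then \eqref{rec} holds exactly when $\Im\gamma>0$, and then $\varphi(r)\asymp\log r$ and $m(x)\asymp|x|^{-d}$ at infinity. If $d-2k=-1$, then $\gamma<0$, \eqref{rec} holds, $\varphi(r)\asymp r$ and $m(x)\asymp|x|^{-d-1}$.

Now Theorem \ref{cauchy} and Corollary \ref{muck} give everything except (3). In the definition of $I$, the inner parenthesis is rational and $O(t^{-2})$. Its coefficient is $n(t)/\pi$, which is bounded in both recurrent cases. Finally, $-\int_0^xb/(b^2+\sigma^2)\,\d t$ is bounded if $d\geqslant2$ and tends to $+\infty$ if $d=1$.
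\end{proof}

The proof of Theorem \ref{exp} rests on a duality. We extend the Poisson equation to $\HH$ and pass to a conjugate function, as in the Keller--Dykhne duality for planar conductors \cite[Chapter 3]{Mil}. The conjugate function is harmonic for a hyperbolic Brownian motion with a drift of size $|\alpha-1|<1$, {\it however large $b$ is}. This dual diffusion can be estimated uniformly in $b$ and $\sigma$.

\section{Killed process, Green operator and duality}

Fix a smooth probability density $\nu$ supported in $[-1,1]$; we also write $\nu$ for the corresponding measure. The jump kernel of $Y$ is $j(x,r)=C_\alpha\sigma(x)^\alpha|r-x|^{-1-\alpha}$. Put
$$q(x):=\varepsilon_0\,(1\wedge\sigma(x)^\alpha)(1+|x|)^{-1-\alpha},$$
with $\varepsilon_0>0$ so small that $q(x)\nu(r)\leqslant j(x,r)$. As in the splitting technique of Nummelin and Athreya--Ney, mark each jump from $x$ to $r$ independently with probability $q(x)\nu(r)/j(x,r)$.

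Marks occur at rate $q(Y_t)$, and at each mark the process restarts from $\nu$, independently of the past. In the clock of $Y^0$ the rate is $q\sigma^{-\alpha}$. Both rates are bounded. Let $\zeta$ be the time of the first mark, and set
$$T_tf(x):=\E_x[f(Y_t);\,t<\zeta],\qquad G:=\int_0^\infty T_t\,\d t .$$
Functions of $Y$ are taken to be zero after explosion.

We need a regularity statement that also covers $\alpha\leqslant1$.

\begin{lemma}\label{hypo}
Let $g$ be a signed measure with $\int(1+|x|)^{-1-\alpha}|g|(\d x)<\infty$, and let $v_0,v_1$ be real smooth functions. If the distribution $\Delta^{\alpha/2}g+v_1g'+v_0g$ is smooth, then so is $g$.
\end{lemma}

\begin{proof}
We have $g\in H^{-1}_{\rm loc}$. Suppose $g\in H^s_{\rm loc}$, and let $\chi\in C_c^\infty$. The commutator $[\Delta^{\alpha/2},\chi]$ has order $(\alpha-1)^+\leqslant\alpha/2$, and the kernel of $\Delta^{\alpha/2}$ is smooth off the diagonal. Hence $(\Delta^{\alpha/2}+v_1\partial)(\chi g)\in H^{s-\alpha/2}$, and here $v_1$ may be taken to have compact support.

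Put $g_\varepsilon=(1-\Delta)^{s/2}\e^{\varepsilon\Delta}(\chi g)$. The commutator of $(1-\Delta)^{s/2}\e^{\varepsilon\Delta}$ with $v_1\partial$ maps $H^s$ to $L^2$ uniformly in $\varepsilon$. So $\Delta^{\alpha/2}g_\varepsilon+v_1g_\varepsilon'$ is bounded in $H^{-\alpha/2}$. Pairing it with $g_\varepsilon$ and using $\int v_1g_\varepsilon'g_\varepsilon=-\frac12\int v_1'g_\varepsilon^2$, we see that $g_\varepsilon$ is bounded in $H^{\alpha/2}$. Thus $g\in H_{\rm loc}^{s+\alpha/2}$, and we iterate.
\end{proof}

\begin{lemma}\label{basic}
$Y$ is recurrent if and only if $\int_0^\infty\nu(P_tq)\,\d t=\infty$. In that case the following hold.

(1) Neither $Y$ nor $Y^0$ explodes, $Gq=1$, and $\nu G$ is invariant. $Y$ is ergodic if and only if $\nu G$ is finite. We let $\mu$ be $\nu G$, normalized if it is finite, so that $\mu=\mu(q)\,\nu G$.

(2) $\mu(Lg)=0$ for every bounded smooth $g$ with $(Lg)^-\in L^1(\mu)$.

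(3) $\mu$ has a density $m$. The function $w=\sigma^\alpha m$ is smooth and positive, $\int w(x)(1+|x|)^{-1-\alpha}\d x<\infty$, and $\Delta^{\alpha/2}w=(vw)'$.

(4) For $f\in\mathscr C_0$, the function $u=Gf$ is bounded and smooth, and $Lu=-f$.
\end{lemma}

\begin{proof}
The integral is clearly infinite if $Y$ is recurrent. Conversely, suppose it is infinite. It is the $\PP_\nu$-mean of the number of marks, which is geometric. So $g(x):=\PP_x(\text{finitely many marks})$ vanishes $\nu$-a.e.

Stop $Y^0$ at the first jump of $X$ of size larger than $\eta$. This time tends to $0$ with $\eta$. Given the past, the new position has a density, which is positive outside the $\eta$-neighbourhood of the old position. Apply the strong Markov property and let $\eta\to0$. Starting from a zero of $g$, we get $g=0$ Lebesgue-a.e. Starting then from any point, we get $g\equiv0$.

Hence $Gq=1$, and there is no explosion because the marking rates are bounded. So $Y$ is regenerative, with an absolutely continuous cycle length. The rest of (1) is standard \cite[Chapters VI and VII]{As}. (If $\E_\nu\zeta=\infty$, then $t^{-1}\int_0^t\nu(P_sq)\d s\to0$, which excludes ergodicity.)

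(2) Apply Dynkin's formula under $\PP_\nu$ at the minimum of $\zeta$, $k$ and the exit time from $(-k,k)$. Let $k\to\infty$, and recall that $Y_\zeta$ has law $\nu$.

(3) If $0\leqslant g\in C_c^\infty$ and $g\ne0$, then $Lg\asymp\sigma^\alpha|x|^{-1-\alpha}$ at infinity. So (2) gives the integrability, and the equation for the measure $\sigma^\alpha\mu$. Smoothness follows from Lemma \ref{hypo}. At a zero of $w$ we would have $(vw)'=0<\Delta^{\alpha/2}w$, so $w>0$. In particular each cycle spends time in a given open set with positive probability, and $Y$ is recurrent.

(4) Since $|f|\leqslant Cq$, the function $u$ is bounded. Also $\nu(u)=0$ by (1). Let $P_t^0$ be the semigroup of $Y^0$, and put $L^0=\Delta^{\alpha/2}+v\partial$ and $g=\sigma^{-\alpha}f$. Take the expected integral of $g(Y^0)$ up to the first mark after time $t$. By the Markov property it equals $\int_0^tP^0_sg\,\d s+P_t^0u$. By Wald's identity it equals $u$, as complete cycles have mean $\nu(u)=0$.

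Kolmogorov's backward equation $L^0\int_0^tP_s^0\phi\,\d s=P^0_t\phi-\phi$ holds when $v,\phi\in C_c^\infty$. In the sense of distributions it is stable under bounded pointwise limits. By truncation and non-explosion it holds for our $v$, and then for all bounded Borel $\phi$. Take $\phi=u$, divide by $t$ and let $t\to0$. We get $L^0u=-g$, and Lemma \ref{hypo} applies.
\end{proof}

From now on, until Section \ref{last}, $Y$ is recurrent. Write $z=x+iy$. For smooth $g$ with $\int|g|(1+|x|)^{-1-\alpha}\d x<\infty$, let
$$\tilde g(z):=p_\alpha\int_\R y^\alpha|t-z|^{-1-\alpha}g(t)\,\d t,$$
with $p_\alpha$ chosen so that $\tilde1=1$. By \cite{CS}, $\operatorname{div}(y^{1-\alpha}\nabla\tilde g)=0$, and locally uniformly as $y\downarrow0$,
\begin{equation}\label{CS}
\tilde g\to g,\qquad\tilde g_x\to g',\qquad k_\alpha y^{1-\alpha}\tilde g_y\to\Delta^{\alpha/2}g,\qquad\text{where }k_\alpha:=\frac{C_\alpha}{\alpha p_\alpha}.
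\end{equation}

Write $F=\psi+ia$, so that $a=k_\alpha y^{1-\alpha}\tilde w$. Differentiating the kernel in \eqref{F} gives
\begin{equation}\label{CR}
\psi_y=-a_x,\qquad\psi_x=a_y+\frac{\alpha-1}y\,a=k_\alpha y^{1-\alpha}\tilde w_y,\qquad|\nabla F|\leqslant\frac{Ca}y,
\end{equation}
with $C=C(\alpha)$. By \eqref{CS}, locally near $\R$ we have $\psi_y=O(y^{1-\alpha})$ and $\psi_x\to\Delta^{\alpha/2}w=(bm)'$. So $\psi$ extends continuously to $\R$, the constant $c_0$ is well defined, and $\psi=bm$ on $\R$.

Next write $1/F=h-in$, and define the vector field
\begin{equation}\label{beta}
\beta:=n^{-1}(n_x-h_y,\ n_y+h_x).
\end{equation}
We have $n|\beta|=|(\partial_x+i\partial_y)(1/F)|$ and $n=a/|F|^2$. By \eqref{CR}, $(\partial_x+i\partial_y)F=(\alpha-1)a/y$. Therefore, with $\kappa:=|\alpha-1|<1$,
\begin{equation}\label{key}
|\beta|\leqslant\frac\kappa y,\qquad|\nabla(1/F)|\leqslant\frac{Cn}y,\qquad\operatorname{div}(\nabla n-n\beta)=0 .
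\end{equation}
The second bound is a Harnack inequality: values of $n$ at a bounded hyperbolic distance are comparable.

\begin{lemma}[Duality]\label{dual}
Let $f\in\mathscr C_0$, $u=Gf$ and $M(x)=\int_{-\infty}^xf\,\d\mu$. There is $V\in C^\infty(\HH)\cap C(\HH\cup\R)$ with $V=M$ on $\R$ such that
$$\Delta V+\beta\cdot\nabla V=0,\qquad\tilde u_x=nV_y-hV_x,\qquad\mu(fGf)=\iint_\HH n|\nabla V|^2\,\d x\d y .$$
\end{lemma}

\begin{proof}
Let $U=\tilde u$. We define $V$ by
$$V_x=-aU_y-\psi U_x,\qquad V_y=aU_x-\psi U_y .$$
This is possible because, by \eqref{CR}, the curl of the right side is $a(\Delta U+(1-\alpha)U_y/y)=0$. Locally near $\R$ we have $V_y=O(y^{-\kappa})$ and $V_x\to-mLu=fm$. So $V$ extends continuously, and $V=M$ on $\R$ after adding a constant.

Solving for $\nabla U$ gives $U_x=nV_y-hV_x$ and $U_y=-nV_x-hV_y$. The identity $U_{xy}=U_{yx}$ is then the equation for $V$. Also $n|\nabla V|^2=a|\nabla U|^2$.

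Fix $t\in\R$. Apply Green's formula with weight $y^{1-\alpha}$ to the functions $(U-u(t))^2$ and $y^\alpha|z-t|^{-1-\alpha}$ on $\HH\cap\{\varepsilon<|z-t|<R\}$. By \eqref{CS}, the small semicircle contributes $O(\varepsilon^{2(1\wedge\alpha)-\alpha})$. The large one contributes $O(R^{-\alpha})$, since $U$ and $y|\nabla U|$ are bounded. Hence
$$\frac2\alpha\iint_\HH\frac{y\,|\nabla U|^2}{|z-t|^{1+\alpha}}\,\d x\d y=\int_\R\frac{(u(r)-u(t))^2}{|r-t|^{1+\alpha}}\,\d r .$$
Integrating against $C_\alpha w(t)\d t$ gives $2\iint a|\nabla U|^2=\mu\big(L(u^2)+2uf\big)$. Finally, $L(u^2)\geqslant-2uf$, so $\mu(L(u^2))=0$ by Lemma \ref{basic}(2).
\end{proof}

\section{Exponential ergodicity}

In this section $Y$ is ergodic. We first reduce convergence to equilibrium to a bound on $G$.

\begin{lemma}\label{renewal}
Let $\mathbb B$ be $L^2(\mu)$, or the space of bounded Borel functions with the supremum norm. If $G$ is bounded on $\mathbb B$, then $\|P_t-\mu\|_{\mathbb B\to\mathbb B}$ decays exponentially.
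\end{lemma}

\begin{proof}
First, $\|T_t\|$ decays exponentially. For the supremum norm this follows from $T_t1\leqslant G1/t$. On $L^2(\mu)$, $T_t$ is a strongly continuous contraction semigroup, and $|\int_0^\infty\e^{-\lambda t}T_tf\,\d t|\leqslant G|f|$ for $\Re\lambda>0$. A semigroup on a Hilbert space whose resolvent is uniformly bounded on this half-plane is exponentially stable, by the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}.

Decompose at the first mark, and at the last mark before $t$. Using $Gq=1$ and $\mu=\mu(q)\nu G$, we get
\begin{align*}
P_tq-\mu(q)&=T_tq+\int_0^t\big(\nu(P_{t-s}q)-\mu(q)\big)T_sq\,\d s-\mu(q)\int_t^\infty T_sq\,\d s,\\
P_tf-\mu(f)&=T_tf+\int_0^t\big(P_{t-s}q-\mu(q)\big)\nu(T_sf)\,\d s-\mu(q)\int_t^\infty\nu(T_sf)\,\d s .
\end{align*}
By ergodicity and dominated convergence, the first line tends to $0$ in $\mathbb B$. Since $\nu$ is a bounded functional on $\mathbb B$, the second line then gives $\|P_t-\mu\|\to0$. This norm is submultiplicative in $t$, so the decay is exponential.
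\end{proof}

\subsection{Estimates for the Green operator}

The map $\Phi$ is conformal from the cylinder $\HH/\Z$ onto $\HH\setminus\{x_0+i\ell\}$. In this subsection and the next we pull back $F,n,h,V,M,f,\mu$ by $\Phi$, keep the same letters, and define $\beta$ by \eqref{beta}. The equation and the energy identity for $V$ are conformally invariant; the energy is now integrated over one period. By the Schwarz--Pick lemma, \eqref{key} remains true.

The family $\mathscr D$ becomes the family of dyadic arcs of $\T=\R/\Z$. For an interval $B$ put $\widehat B:=B\times(|B|/2,|B|]$. Then $\rho(A)\asymp n$ on $\widehat A$. Unless stated otherwise, constants in this subsection depend only on $\alpha$.

Let $Z_t=x_t+iy_t$ be the diffusion on $\HH$ with generator $\mathcal A=y^2(\Delta+\beta\cdot\nabla)$, and let $\mathcal G$ be its Green operator. The process $\log y_t$ is a Brownian motion with variance $2t$ plus a drift with values in $[-1-\kappa,-1+\kappa]$. So $y_t\to0$ exponentially fast, and $Z_t$ converges to a point $\xi\in\R$. We use two uniform facts.

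\medskip
(T) There is $K$ such that $\PP_z(\sup_t|Z_t-x|\geqslant Ky)\leqslant1/2$ for all $z=x+iy$.

(S) For every $R$ there is $c>0$ with the following property. Given a path on $[0,2]$ that starts at $z$ and has hyperbolic speed at most $R$, $Z$ follows it within hyperbolic distance $1/R$ with $\PP_z$-probability at least $c$.
\medskip

Fact (T) holds because $\sup_ty_t/y$, $\int_0^\infty y_t\d t/y$ and $\int_0^\infty y_t^2\d t/y^2$ are uniformly tight. Fact (S) follows from Girsanov's theorem, since the hyperbolic length of the drift is at most $1$.

Let $\mathfrak n(\d z):=n\,y^{-2}\d x\d y$, on $\HH$ or on the cylinder. The last identity in \eqref{key} says that $\mathfrak n\mathcal A=0$. By Green's formula on smooth relatively compact domains, $\mathfrak n$ is excessive for $Z$. By Hunt's theorem, a $\sigma$-finite excessive measure of a transient process is an increasing limit of potentials \cite[Section 2]{Get}. So there are measures $\eta_j$ with
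\begin{equation}\label{hunt}
\eta_j(\mathcal Gg)\uparrow\mathfrak n(g)\qquad\text{for all }g\geqslant0 .
\end{equation}

For $z=x+iy$ and $r\geqslant y$, let $Q(r):=(x-r,x+r)\times(0,r)$, and let $p_z(r)$ be the $\PP_z$-probability that $Z$ leaves $Q(r)$ in finite time. Note that $p_z(y)=1$.

\begin{lemma}\label{box}
(1) For each $\varepsilon\in(0,1)$ there is $c=c(\alpha,\varepsilon)>0$ such that, for every interval $B\subset[x-r/\varepsilon,x+r/\varepsilon]$ with $|B|\geqslant\varepsilon r$,
$$\PP_z(\xi\in B)\geqslant c\,p_z(r),\qquad\mathcal G\mathbf 1_{\widehat B}(z)\geqslant c\,p_z(r).$$
Moreover, the law of $\xi$ has no atoms.

(2) Let $\Gamma_s:=\{y\leqslant1,\ \operatorname{dist}(x,s+\Z)\leqslant2y\}$. Then $\mathcal G\mathbf 1_{\Gamma_s}\leqslant C$ for all $s\in\R$.
\end{lemma}

\begin{proof}
(1) We use the box method of Bass and Burdzy \cite{BB}. Scale so that $x=0$ and $r=1$. As functions of the starting point, let $g$ be the probability of leaving $Q(1)$, and $g_0$ the probability of leaving it through the top. Put
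$$D_j=\left[-\tfrac1{2(j+1)},\tfrac1{2(j+1)}\right]\times[2^{-j},1],\qquad\omega_j=\sup_{D_j}g/g_0 .$$
Then $\omega_0=1$. Iterating (S) along a vertical line gives $g_0\geqslant c^{j+1}$ on $D_{j+1}$.

Start in $D_{j+1}\setminus D_j$. To leave $Q(1)$ before hitting $D_j$, the path must move horizontally by $1/(2(j+1)(j+2))$ while staying below height $2^{-j}$. Iterating (T), this has probability at most $\varepsilon_j=C\exp(-c'2^j/(j+1)^2)$. Hence $\omega_{j+1}\leqslant\omega_j+\varepsilon_jc^{-j-1}$, and $\sup_j\omega_j\leqslant C$. So from $z$ the path leaves through the top with probability at least $p_z(r)/C$. From the top, (S) and (T) give both inequalities.

Taking $r=y$ shows that $\PP_z(\xi=s)\leqslant1-c$ for all $z$ and $s$. By L\'evy's zero--one law, $\PP_z(\xi=s)=0$.

(2) For $z\in\Gamma_s$ choose $x'$ with $|x'-x|\leqslant y$ and $\operatorname{dist}(x',s+\Z)\geqslant y/2$. By (S) and (T), with probability at least $c$ the path stays within distance $y/8$ of $x'$ after time $2$. It then never returns to $\Gamma_s$. The claim follows from the strong Markov property.
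\end{proof}

\begin{lemma}\label{form}
Let $f\in\mathscr C_0$. Then
\begin{equation}\label{upper}
\mu(fGf)\leqslant C\sum_{A\in\mathscr D}\rho(A)\,\mu(|f|\mathbf 1_A)^2 .
\end{equation}
Let $J$ be an arc with $|J|\leqslant1/16$, and let $J^+$ be its $1/16$-neighbourhood. If $f\geqslant0$ on $J$ and $f=0$ on $J^+\setminus J$, then
\begin{equation}\label{lower}
\mu(fGf)\geqslant c\sum_{A\in\mathscr D}\rho(A)\,\mu(f\mathbf 1_{A\cap J})^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{hunt} on the cylinder. By Lemma \ref{dual}, $V(Z_t)$ is a local martingale and $\mathfrak n(y^2|\nabla V|^2)=\mu(fGf)<\infty$. So for $\eta_j$-a.e.\ $z$, its expected quadratic variation $2\mathcal G(y^2|\nabla V|^2)(z)$ is finite. Since $\xi\notin\Z$ a.s., its limit is $M(\xi)$. Therefore
\begin{equation}\label{var}
2\mu(fGf)=\lim_j\int\Var_z(M(\xi))\,\eta_j(\d z).
\end{equation}

Let $\gamma$ be a finite measure on $\T$ without atoms. Define a periodic function $\Lambda$ by $\Lambda=\gamma(A)$ on $\widehat A$ for $A\in\mathscr D$, and $\Lambda=0$ on $\{y>1\}$. Then
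\begin{equation}\label{Lam}
\lim_j\eta_j(\mathcal G\Lambda^2)=\mathfrak n(\Lambda^2)\asymp\sum_A\rho(A)\gamma(A)^2 .
\end{equation}
For $z=x+iy$, let $r_k=2^ky$, let $I_k$ be the projection of $[x-6r_k,x+6r_k]$ to $\T$, and put
$$S(z):=\sum_{k\geqslant0:\,r_k\leqslant1}p_z(r_k)\gamma(I_k)^2\quad\text{if }y\leqslant1,\qquad S(z):=\gamma(\T)^2\quad\text{if }y>1 .$$
For the last $k$ in the sum, $I_k=\T$. By \eqref{var} and \eqref{Lam}, the lemma follows from the three claims below. In each of them the case $y>1$ is trivial or follows by stopping at height $1$, so let $y\leqslant1$.

{\it Claim 1: $\mathcal G\Lambda^2\asymp S$.} The arc $I_k$ is covered by boundedly many dyadic arcs with $r_k\leqslant|A|<2r_k$. Different $k$ use different generations. So Lemma \ref{box}(1) gives $\mathcal G\Lambda^2\geqslant cS$.

For the converse, consider the times between the exits from $Q(r_k)$ and $Q(r_{k+1})$; for the last $k$, consider all times after the exit from $Q(r_k)$. At such times $Z_t\in\widehat A+\Z$ implies $A\subset I_k$. Hence
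$$\Lambda(Z_t)^2\leqslant\gamma(I_k)\int_{I_k}\mathbf 1_{\Gamma_s}(Z_t)\,\gamma(\d s).$$
By Lemma \ref{box}(2), these times contribute at most $Cp_z(r_k)\gamma(I_k)^2$.

{\it Claim 2: if $\gamma=|f|\mu$, then $\Var_z(M(\xi))\leqslant S(z)$.} Let $k$ be the largest index in the sum for which $Z$ leaves $Q(r_k)$. Then $|M(\xi)-M(x)|\leqslant\gamma(I_k)$. Square this and take expectations.

{\it Claim 3: if $f$ is as in \eqref{lower} and $\gamma=f\mathbf 1_J\mu$, then $\Var_z(M(\xi))\geqslant cS(z)$.} Let $r_k\leqslant1/300$ and $\gamma(I_k)>0$. Then $[x-12r_k,x+12r_k]$ lies in a lift of $J^+$, where $M$ is nondecreasing. So $|M-\E_zM(\xi)|\geqslant\gamma(I_k)/2$ on at least one of the intervals
$$(x-12r_k,\,x-6r_k),\qquad(x+6r_k,\,x+12r_k).$$
By Lemma \ref{box}(1), each of them contains $\xi$ with probability at least $cp_z(r_k)$. They are disjoint for different $k$. So these terms of $S(z)$ sum to at most $C\Var_z(M(\xi))$.

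At most nine terms have $r_k>1/300$. Each is at most $C\Var_z(M(\xi))$ by the same argument, applied to the two components of the nearest lift of $J^+\setminus J$. On these components $M$ takes two constant values that differ by $\gamma(\T)$.
\end{proof}

\subsection{Proof of Theorem \ref{exp}}

For $f\in\mathscr C_0$, Lemma \ref{basic}(4) and Dynkin's formula give $Gf-P_tGf=\int_0^tP_sf\,\d s$. By ergodicity,
\begin{equation}\label{poisson}
Gf-\mu(Gf)=\int_0^\infty P_sf\,\d s,
\end{equation}
with bounded convergence. So $\tau=\sup\{\mu(fGf):f\in\mathscr C_0,\ \mu(f^2)=1\}$.

{\it Upper bound.} The condition $\delta<\infty$ is a Carleson condition on a tree, as in \cite{ARS}. Let $f^*$ be the dyadic maximal function of $|f|$ with respect to $\mu$. Splitting $\{f^*>t\}$ into maximal dyadic arcs and using Doob's inequality gives the usual embedding
\begin{equation}\label{carleson}
\sum_A\rho(A)\mu(|f|\mathbf 1_A)^2\leqslant\delta\,\mu\big((f^*)^2\big)\leqslant4\delta\,\mu(f^2).
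\end{equation}
By \eqref{upper}, $\tau\leqslant C\delta$.

{\it Lower bound.} Let $\eta$ be the smallest of the masses of the arcs $(0,\frac14)$, $(\frac14,\frac34)$ and $(\frac34,1)$. If $x_0\pm\ell$ are the quartiles, then $\eta=1/4$. Let $J\in\mathscr D$ with $|J|\leqslant1/16$. One of the three arcs, say $B$, is disjoint from $J^+$.

Approximate $\mathbf 1_J-\mu(J)\mathbf 1_B/\mu(B)$ in $L^2(\mu)$ by functions in $\mathscr C_0$ that are nonnegative on $J$ and vanish off $J\cup B$. By \eqref{lower} and Fatou's lemma,
$$\sum_{A\in\mathscr D}\rho(A)\mu(A\cap J)^2\leqslant C\tau\mu(J)/\eta .$$
Any other $J\in\mathscr D$ is, up to endpoints, a union of at most $16$ such arcs. Hence $\delta\leqslant C\tau/\eta$.

{\it The criterion.} Exponential ergodicity clearly implies $\tau<\infty$, and hence $\delta<\infty$. Conversely, let $\delta<\infty$, so that $\tau<\infty$. Constants may now depend on $Y$.

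Fix $0\leqslant f_*\in\mathscr C$ with $\mu(f_*)=1$. Then $Gf_*$ is bounded, and we may choose $f_*$ so that $f_*\mu=\nu$. For $f\in\mathscr C$ put $f_0=f-\mu(f)f_*\in\mathscr C_0$. Since $\mu(f_*Gf_0)=\nu(Gf_0)=0$,
$$\mu(fGf)=\mu(f_0Gf_0)+\mu(f)\mu(fGf_*)\leqslant C\mu(f^2).$$
For nonnegative $f,g\in\mathscr C$, positivity of $G$ gives $\mu(gGf)\leqslant\mu\big((f+g)G(f+g)\big)$. By density, the operators $\int_0^tT_s\d s$ are uniformly bounded on $L^2(\mu)$. So $G$ is bounded, and Lemma \ref{renewal} completes the proof. \qed

\subsection{Proof of Corollary \ref{muck}}\label{cor}

Take $x_0=0$ and $\ell=1$; constants may depend on $Y$. Let $R_0=\R$ and $R_k=(\cot(\pi2^{-k}),\infty)$ for $k\geqslant1$. The left half-lines are treated in the same way. By the Harnack inequality, $\varphi_k:=\sum_{j\leqslant k}\rho(R_j)\asymp\varphi(2^k)$ for $k\geqslant1$, and $\varphi_{k+1}\leqslant C\varphi_k$. So \eqref{M} says that $\varphi_k\mu(R_k)\leqslant B$ for some $B$, on both sides.

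{\it Necessity.} Take $f=\mathbf 1_{R_k}$ in \eqref{carleson}. This gives $\varphi_k\mu(R_k)\leqslant4\delta$.

{\it Sufficiency.} The half-lines contribute
$$\sum_{j\geqslant k}\rho(R_j)\mu(R_j)^2\leqslant\int_0^\infty\big(\mu(R_k)\wedge(B/s)\big)^2\,\d s=2B\mu(R_k).$$
It remains to prove, uniformly in $k\geqslant1$, that
\begin{equation}\label{local}
\sum_{A\subset J}\rho(A)\mu(A)^2\leqslant C\mu(J)\qquad\text{for }J\in\mathscr D,\ J\subset R_k\setminus R_{k+1}.
\end{equation}
Let $l(A)$ be the length of $A$ in the original line. For $A\subset J$ we have $l(A)\asymp4^k|A|$, where $|A|$ is the length in $\T$. We need two bounds on the weights.

For the first, work in the pulled-back half-plane. Let $\Theta=(\cosh d)^{-2}$, where $d$ is the hyperbolic distance to a point of $\widehat J$. Then $y^2\Delta\Theta=2\Theta-6\Theta^2$ and $y|\nabla\Theta|\leqslant2\Theta$. So $\mathcal A\Theta\geqslant(1-\kappa)\Theta-6\cdot\mathbf 1_D$, where $D$ is the ball $\{\Theta\geqslant(1-\kappa)/6\}$. As $\Theta(Z_t)\to0$, Dynkin's formula gives $(1-\kappa)\mathcal G\Theta\leqslant6\,\mathcal G\mathbf 1_D$. By \eqref{hunt} on $\HH$, $\mathfrak n(\Theta)\leqslant C\rho(J)$. Since $\Theta\asymp(|A|/|J|)^2$ on $\widehat A$ for $A\subset J$, we obtain
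\begin{equation}\label{w1}
\sum_{A\subset J}\rho(A)\,l(A)^2\leqslant C\rho(J)\,l(J)^2 .
\end{equation}

For the second, return to the original half-plane. Here $\rho(J)=n(z)$ for a point $z=x+iy$ with $y\asymp l(J)$ and $|z|\leqslant r:=C2^k$. By \eqref{F}, $a/y$ decreases in $y$. So \eqref{CR} gives
$$|F(x+ir)|\leqslant|F(z)|+Cr\,a(z)/y\leqslant C(r/y)|F(z)|.$$
Integrating the second bound in \eqref{key} from $i$ to $ir$, and then to $x+ir$, gives $1/|F(x+ir)|\leqslant C\varphi_k$. Since $n\leqslant1/|F|$, it follows that
\begin{equation}\label{w2}
\rho(J)\,l(J)\leqslant C2^k\varphi_k .
\end{equation}

By \eqref{w1} and \eqref{w2}, the measure $\mu_k(\d x)=(2^k\varphi_k)^{-1}\d x$ satisfies \eqref{local}. By \eqref{M} and the assumption on $m$, we have $\mu\leqslant C\mu_k$ on $R_k\setminus R_{k+1}$. Apply the embedding \eqref{carleson} on $J$ to the measure $\mu_k$ and the function $\d\mu/\d\mu_k$. This gives \eqref{local}.

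{\it Additive noise.} If $\sigma\equiv1$, then $w=m$ is integrable. So for some real $c_1$,
$$F(z)=c_1+\frac{C_\alpha}\alpha\int_\R\frac{t-\bar z}{|t-z|^{1+\alpha}}\,m(t)\,\d t .$$
Take $g$ with $g'\in C_c^\infty$ and $\int g'=1$. Integration by parts gives
$$\Delta^{\alpha/2}g(t)=\frac{C_\alpha}\alpha\,\mathrm{p.v.}\!\int_\R\frac{(x-t)g'(x)}{|x-t|^{1+\alpha}}\,\d x .$$
Integrating the boundary identity $\psi=bm$ against $g'$ therefore gives $c_1=\mu(Lg)$. This is $0$ by Lemma \ref{basic}(2). Hence $y^\alpha F(iy)\to iC_\alpha/\alpha$ as $y\to\infty$, and $\varphi(r)\sim r^\alpha/C_\alpha$. \qed

\section{Cauchy noise and strong ergodicity}\label{last}

In this section $\alpha=1$, and we use the original coordinates. Now $\tilde g$ is the Poisson integral of $g$, $k_1=1$ and $\beta=0$.

\medskip\noindent{\bf Proof of Theorem \ref{cauchy}.}
Let $Y$ be recurrent. By \eqref{CR}, $F$ is holomorphic. It maps $\HH$ into $\HH$, and $F=m(b+i\sigma)$ on $\R$. So $\arg F$ and $\arg E$ are bounded harmonic functions with the same boundary values $\theta$. Hence $F=cE$, which gives the formula for $m$. The statement on ergodicity follows from Lemma \ref{basic}(1).

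It remains to prove the test \eqref{rec}. Consider a function
\begin{equation}\label{N}
N(z)=c_1+\frac1\pi\int_\R\frac{s(t)}{t-z}\,\d t,\qquad c_1\in\R,\quad s\geqslant0,\quad\int_\R\frac{s(t)}{1+|t|}\,\d t<\infty,
\end{equation}
with $s$ smooth near $[-1,1]$. Put
$$u(x)=c_1\int_{-\infty}^x\nu(r)\,\d r+\frac1\pi\iint\frac{\mathbf 1\{x\text{ lies between }t\text{ and }r\}}{|t-r|}\,s(t)\nu(r)\,\d t\,\d r .$$
This function is bounded and continuous. The harmonic measure of $(r,t)$ is $\pi^{-1}\Im\log\frac{z-t}{z-r}$, and therefore
$$\tilde u_y+i\tilde u_x=N(z)\,\frac1\pi\int_\R\frac{\nu(r)}{r-z}\,\d r .$$
Suppose that on an open interval $s$ is smooth and $-1/N=m_*(b+i\sigma)$ with $m_*>0$. Then $u$ is smooth there, and
\begin{equation}\label{Lu}
Lu=\Im\big[(b+i\sigma)(\tilde u_y+i\tilde u_x)\big]=-\nu/m_* .
\end{equation}

Let $s=\Im(-1/E)$ on $\R$. The Nevanlinna representation of $-1/E$ gives
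\begin{equation}\label{nev}
\frac1y\Im\frac{-1}{E(iy)}=c_2+\frac1\pi\int_\R\frac{s(t)}{t^2+y^2}\,\d t,
\end{equation}
where $c_2\geqslant0$ is the coefficient of the linear term. If \eqref{rec} fails, then $c_2=0$ and $N=-1/E$ has the form \eqref{N}. By \eqref{Lu} and Dynkin's formula, $\int_0^\infty P_t(\nu/m_*)\,\d t\leqslant2\sup|u|$. So $Y$ is not recurrent.

Now let \eqref{rec} hold. For $k\geqslant2$ define $E_k$ by \eqref{E}, with $\theta$ replaced by $\pi$ on $(-\infty,-k)$ and by $0$ on $(k,\infty)$. Then $E_k\to E$ locally uniformly on $\HH\cup\R$. Up to a positive factor,
$$E_k(z)=(z+k)\exp\left\{\frac1\pi\int_{-k}^k\frac{\theta(t)}{t-z}\,\d t\right\}.$$
So $N_k=-1/E_k$ is analytic off $[-k,k]$, is real on the rest of $\R$, and vanishes at infinity. Its singularities at $\pm k$ have order less than one, because $0<\theta(\pm k)<\pi$. Hence $N_k$ has the form \eqref{N}, with $c_1=0$ and a density $s_k$ supported in $[-k,k]$.

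The corresponding $u_k$ vanishes outside $(-k,k)$. Apply Dynkin's formula on $(-k+\varepsilon,k-\varepsilon)$ and let $\varepsilon\to0$. By \eqref{Lu}, $u_k\leqslant C\int_0^\infty P_tq\,\d t$ with $C$ independent of $k$. Thus
$$C\int_0^\infty\nu(P_tq)\,\d t\geqslant\nu(u_k)\geqslant\frac1{2\pi}\int_{|t|>1}\frac{s_k(t)}{1+|t|}\,\d t .$$
By \eqref{rec} and Fatou's lemma, $\int_1^\infty\Im N_k(iy)\,\d y/y\to\infty$. By \eqref{nev} for $E_k$, this forces $\int s_k(t)(1+|t|)^{-1}\d t\to\infty$. The $s_k$ are uniformly bounded on $[-1,1]$, so the right side above tends to infinity. By Lemma \ref{basic}, $Y$ is recurrent. \qed

\medskip\noindent{\bf Proof of Theorem \ref{strong}.}
We show that $G1-I$ is bounded. Let $f\in\mathscr C_0$, and let $V$ and $M$ be as in Lemma \ref{dual}. Since $\beta=0$, the process $\Phi(Z)$ is a time-changed Brownian motion. The proof of \eqref{var} shows that, for some starting point, $V(\Phi(Z_t))$ is an $L^2$-bounded martingale. It has the same limit as the bounded martingale $\widetilde M(\Phi(Z_t))$. By (S), $V=\widetilde M$.

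Write $Hg(x):=\pi^{-1}\,\mathrm{p.v.}\int g(r)(r-x)^{-1}\d r$, so that $\Delta^{1/2}M=H(fm)$. Letting $y\downarrow0$ in Lemma \ref{dual} gives
\begin{equation}\label{deriv}
(Gf)'=n\,H(fm)-hfm,\qquad n=\frac\sigma{m(b^2+\sigma^2)},\quad h=\frac b{m(b^2+\sigma^2)}\quad\text{on }\R .
\end{equation}

Choose $\chi_k\in\mathscr C$ with $0\leqslant\chi_k\leqslant1$ and $\chi_k\to1$. Apply \eqref{deriv} to $f_k=\chi_k-\mu(\chi_k)f_*$, where $f_*\mu=\nu$ as before. We have $G\chi_k\to G1$, which is finite $\nu$-a.e., and $H(\chi_km)\to Hm$ in $L^2_{\rm loc}$. So $G1$ is finite and locally absolutely continuous, and
$$(G1-Gf_*)'=n\,(Hm-H\nu)-hm+h\nu .$$
On the other hand, $I'=n\big(Hm+\frac x{\pi(1+x^2)}\big)-hm$. Now
$$H\nu(x)+\frac x{\pi(1+x^2)}=O\Big(\frac1{1+x^2}\Big),\qquad\int_\R\frac{n(x)}{1+x^2}\,\d x\leqslant\pi n(i),$$
the second bound because $n$ is a positive harmonic function. So $(G1-Gf_*-I)'$ is integrable. As $Gf_*$ is bounded, so is $G1-I$.

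If $\sup I<\infty$, then $G1$ is bounded, and $Y$ is strongly ergodic by Lemma \ref{renewal}. Conversely, let $Y$ be strongly ergodic. By \eqref{poisson} and $\nu(Gf_k)=0$, the functions $Gf_k$ are uniformly bounded. Hence $G1$ is bounded, and so is $I$. \qed

\begin{thebibliography}{99}

\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer. Carleson measures for analytic Besov spaces. {\em Rev. Mat. Iberoam.}, 18:443--510, 2002.

\bibitem{As} S. Asmussen. {\em Applied probability and queues}, 2nd ed. Springer, 2003.

\bibitem{BB} R.F. Bass and K. Burdzy. A probabilistic proof of the boundary Harnack principle. In {\em Seminar on Stochastic Processes, 1989}, 1--16. Birkh\"auser, 1990.

\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall and K. Ramanan. Obliquely reflected Brownian motion in nonsmooth planar domains. {\em Ann. Probab.}, 45:2971--3037, 2017.

\bibitem{BM} K. Burdzy and D. Marshall. Hitting a boundary point with reflected Brownian motion. In {\em S\'eminaire de Probabilit\'es XXVI}, 81--94. Springer, 1992.

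\bibitem{CS} L. Caffarelli and L. Silvestre. An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{Chen} M.-F. Chen. {\em Eigenvalues, inequalities, and ergodic theory}. Springer, 2005.

\bibitem{CW} Z.-Q. Chen and J. Wang. Ergodicity for time-changed symmetric stable processes. {\em Stochastic Process. Appl.}, 124:2799--2823, 2014.

\bibitem{DS} A. Dubkov and B. Spagnolo. Langevin approach to L\'evy flights in fixed potentials: exact results for stationary probability distributions. arXiv:0810.0815.

\bibitem{EN} K.-J. Engel and R. Nagel. {\em One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem{Get} R.K. Getoor. {\em Excessive measures}. Birkh\"auser, 1990.

\bibitem{HLS} J.M. Harrison, H.J. Landau and L.A. Shepp. The stationary distribution of reflected Brownian motion in a planar region. {\em Ann. Probab.}, 13:744--757, 1985.

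\bibitem{HMW} L.-J. Huang, M.B. Majka and J. Wang. Approximation of heavy-tailed distributions via stable-driven SDEs. arXiv:2007.02212.

\bibitem{HW} L.-J. Huang and T. Wang. Symmetry and functional inequalities for stable L\'evy-type operators. arXiv:2312.05569.

\bibitem{Mil} G.W. Milton. {\em The theory of composites}. Cambridge University Press, 2002.

\bibitem{San} N. Sandri\'c. Ergodicity of L\'evy-type processes. arXiv:1603.07580.

\bibitem{JW} J. Wang. Exponential ergodicity and strong ergodicity for SDEs driven by symmetric $\alpha$-stable processes. {\em Appl. Math. Lett.}, 26:654--658, 2013.

\bibitem{W} T. Wang. Exponential and strong ergodicity for one-dimensional time-changed symmetric stable processes. {\em Bernoulli}, 29:580--596, 2023. arXiv:2104.07947.

\bibitem{W2} T. Wang. Ergodic convergence rates for time-changed symmetric L\'evy processes in dimension one. arXiv:2109.01331.

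\end{thebibliography}

\end{document}
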